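# Uniruledness and positive Kodaira dimension for moduli spaces of elliptic K3 surfaces of Picard rank three

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathcal M_{2k}$ be the 17-dimensional moduli space of complex $U\oplus\langle-2k\rangle$-polarized K3 surfaces, and let $\kappa$ be its Kodaira dimension. To my knowledge, the best previous results are the following.

* Fortuna and Mezzedimi [FM] proved that $\mathcal M_{2k}$ is of general type for $k\ge208$, $k\neq211,219$, and for $k=170,185,186,188,190,194,200,202,204,206$. They also proved that $\kappa\ge0$ for $k$ in
$$\mathcal P=\{k\ge164:\ k\ne169,171,175\}\cup\{140,146,150,152,154,155,158,160,162\}.$$
* Fortuna, Hoff and Mezzedimi [FHM], extending [FM], proved unirationality for $k\le50$, $k\ne11,35,42,48$, and for $k=52,53,54,59,60,61,62,64,68,69,73,79,81,94,97$.
* There are uniruledness criteria based on the ramification divisor, due to Gritsenko–Hulek [GH], Peterson [P] and Barros [B]. The degree of the $(-2)$-divisor, used in the last two, gives nothing for $\mathcal M_{2k}$ beyond $k=44$.

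We strengthen the Kodaira dimension theorem of [FM] in two directions.

**Theorem A.** *The space $\mathcal M_{2k}$ is uniruled, so that $\kappa=-\infty$, for every $k\le139$ with $k\notin\{122,130,132,134,138\}$, and for $k=141,145,151$.*

This is new for 73 values of $k$, namely those $k\ge48$ that are not covered by [FHM].

**Theorem B.** *We have $\kappa(\mathcal M_{2k})\ge d$ in the following 24 cases, in each of which [FM] gives only $\kappa\ge0$.*

| $d$ | $k$ |
|---|---|
| 1 | 164, 168, 173, 174, 176, 179, 184, 193, 199 |
| 2 | 178, 191, 201, 207 |
| 3 | 180, 182, 192, 195, 196, 197, 203, 205, 211 |
| 4 | 198, 219 |

Together with [FM], these theorems give the following.

**Corollary.**

1. *We have $\kappa\ge1$ for all $k\ge190$, $\kappa\ge2$ for all $k\ge200$, and $\kappa\ge3$ for all $k\ge208$.*
2. *Suppose $k$ is not one of the twenty numbers*
$$122,130,132,134,138,142,143,144,147,148,149,153,156,157,159,161,163,169,171,175.$$
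*Then $\kappa(\mathcal M_{2k})\ge0$ if and only if $k\in\mathcal P$.*

The results of [FM] and [FHM] left the question whether $\kappa\geq 0$ open for 96 values of $k$. Twenty now remain. I do not obtain a new value for which $\mathcal M_{2k}$ is of general type, so the bound $k\ge220$ for that property is unchanged.

For Theorem A we do not construct rational curves covering $\mathcal M_{2k}$. We cover certain Noether–Lefschetz divisors by rational curves, using pencils on Fano threefolds. Every pluricanonical form must then vanish on these divisors, and their total degree is too large for that.

The degree argument follows [P] and [B]. Pencils of K3 surfaces through a fixed curve on a Fano threefold go back to Mukai (see [Be, §5]), and degeneration to a cone goes back to Pinkham. Forcing a divisor into a base locus by covering curves is familiar from slope arguments for moduli of curves. Theorem B uses the quasi-pullbacks of [GHS] and [FM], restricted to flags of special subvarieties.

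## 2. Modular forms

Let $\Lambda=3U\oplus2E_8(-1)$. A *root* is a vector of square $-2$. We write $[a,b,c]$ for the binary form $ax^2+bxy+cy^2$. For a positive definite form put
$$N[a,b,c]=U\oplus\begin{pmatrix}-2a&-b\\-b&-2c\end{pmatrix}.$$

Let $N$ be an even hyperbolic lattice of rank at most 5 containing $U$. It has a unique primitive embedding in $\Lambda$ up to isometry [N]. We use the following notation.

* $T_N=N^\perp$, with discriminant group $A_{T_N}$ and period domain $\mathcal D_N$.
* $\Gamma_N=\{\pm1\}\cdot\widetilde O^+(T_N)$ and $X_N=\Gamma_N\backslash\mathcal D_N$.
* $\lambda$ is the Hodge $\mathbb Q$-line bundle on the Baily–Borel compactification $X_N^*$.
* $\widetilde X_N\to X_N^*$ is a projective resolution.

For $N=U\oplus\langle-2k\rangle$ we have $X_N=\mathcal M_{2k}$, and $T_N$ is
$$L=U\oplus2E_8(-1)\oplus\mathbb Z\theta,\qquad\theta^2=2k.$$

We use the standard description of pluricanonical forms. See [GHS, §§1–2], with the corrections in [M1, Appendix] and [M2].

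**Fact 1.** *Let $n=\dim X_N\ge9$, and let $m>0$ and $b\ge0$ be sufficiently divisible. The sections of $mK+b\lambda$ on $\widetilde X_N$ are the modular forms of weight $nm+b$ for $\Gamma_N$ with the following two properties.*

1. *They vanish to order at least $m$ on the mirror of every reflection in $\Gamma_N$.*
2. *At each zero-dimensional cusp, every Fourier exponent $a$ satisfies $(a,y)\ge m$ for every nonzero vector $y$ of the translation lattice lying in the closed positive cone.*

These conditions express regularity along the branch divisors and along the toroidal boundary divisors attached to rational rays. They suffice because some toroidal compactification has canonical singularities.

Next let $T$ be an even lattice of signature $(2,n)$ with $n\ge3$. For $\mu\in A_T$ and $x>0$ with $x+\mu^2/2\in\mathbb Z$, let $P(\mu,x)$ be the set of primitive vectors $w\in T^\vee$ of class $\mu$ with $w^2=-2x$.

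**Lemma 2.** *Suppose that $U^{\oplus s}$, with $s\ge2$, is an orthogonal summand of $T\otimes\mathbb Z_p$ for every prime $p$. Let $G\neq0$ be a modular form of weight $a$ for $\widetilde O^+(T)$ that vanishes to order at least $c(\mu,x)\geq0$ on $w^\perp$ for all $w\in P(\mu,x)$. Then*
$$a\ \ge\ \frac{(2\pi)^{1+n/2}}{2\,\Gamma(1+n/2)\sqrt{|A_T|}\;\zeta(s)}\sum_{(\mu,x)}c(\mu,x)\,x^{n/2}.$$

*Proof.* Compute degrees with respect to $\lambda$ on the orbifold quotient, and divide them by $\lambda^n$. Then $\operatorname{div}G$ has degree $a$ [Br].

Consider the Heegner divisor $\frac12\sum w^\perp$, summed over all $w\in\mu+T$ with $w^2=-2x$. By [Ku], its degree is half the absolute value of the $(\mu,x)$-coefficient of the Eisenstein series of weight $1+n/2$. By [BK], this degree is
$$\frac{(2\pi)^{1+n/2}x^{n/2}}{2\,\Gamma(1+n/2)\sqrt{|A_T|}}\prod_p\delta_p,$$
where $\delta_p$ is the local representation density. As a check on the normalization, for $T=2U\oplus2E_8(-1)$ and $x=1$ this equals $132$, the weight of the Borcherds product with simple zeros on the root mirrors.

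By Möbius inversion, the same formula holds for the sum over $P(\mu,x)$, with $\delta_p$ replaced by the density $\delta_p^*$ of solutions outside $p(T^\vee\otimes\mathbb Z_p)$.

To bound $\delta_p^*$, count only the solutions whose $U^{\oplus s}$-component is nonzero modulo $p$. The split quadratic form on $\mathbb F_p^{2s}$ takes each value on at least $p^{2s-1}-p^{s-1}$ nonzero vectors. Hensel's lemma therefore gives $\delta_p^*\ge1-p^{-s}$, so $\prod_p\delta_p^*\ge1/\zeta(s)$.

Finally, a hyperplane determines its primitive normal vector up to sign, so no hyperplane is counted twice. ∎

## 3. Rational curves on Noether–Lefschetz divisors

**Definition.** A lattice $N=N[a,b,c]$ with $|\det N|>16$ is *good* if it contains a vector $H$ with the following properties.

* **(G1)** Either $H$ is primitive and $H^2=22$, or $H=2h$ with $h^2=10$.
* **(G2)** No root is orthogonal to $H$, and no isotropic vector $y$ has $yH\in\{1,2\}$.
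* **(G3)** $H=C_1+C_2+C_3+C_4$, where the $C_i\in N$ are linearly independent, $C_i^2\ge-2$ and $C_iH>0$.

**Lemma 3.** *Let $S\subset\mathbb P^g$ be a smooth K3 surface embedded by the complete linear system of a class $H$ as in* (G1). *Then $S$ is a hyperplane section of a normal Gorenstein threefold $Y\subset\mathbb P^{g+1}$ with rational singularities, $\omega_Y=\mathcal O_Y(-1)$ and $H^2(Y,\mathcal O_Y)=0$.*

*Proof.* Write $\mathbb P^g=\{x_0=0\}\subset\mathbb P^{g+1}$. Let $\mathcal K$ be the irreducible Hilbert scheme of smooth K3 surfaces in $\mathbb P^g$ with this type of polarization. They are arithmetically Cohen–Macaulay (ACM).

By [Be], the general member of $\mathcal K$ is an anticanonical section of a smooth Fano threefold. This threefold is a prime Fano threefold of genus 12 in the first case of (G1), and the quintic del Pezzo threefold in the second.

Consider the Hilbert scheme of ACM threefolds $Y\subset\mathbb P^{g+1}$ with $Y\cap\mathbb P^g\in\mathcal K$. It therefore has an irreducible component $\mathcal Y$ that dominates $\mathcal K$ and whose general member is smooth.

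This component is preserved by the connected group of projective transformations fixing $\mathbb P^g$ pointwise. Suitable one-parameter subgroups degenerate $Y$ to the cone over $Y\cap\mathbb P^g$ with any prescribed vertex outside $\mathbb P^g$. The cones over all members of $\mathcal K$ form an irreducible family of dimension $\dim\mathcal K+g+1$. Hence $\mathcal Y$ contains all of them, and $\dim\mathcal Y\ge\dim\mathcal K+g+2$.

The fibre of $\mathcal Y\to\mathcal K$ over $S$ is thus nonempty and has dimension at least $g+2$. It contains a threefold $Y$ that is not a cone over $S$.

The homogeneous coordinate ring of $Y$ modulo $x_0$ is that of $S$. So $Y$ is Gorenstein with $\omega_Y=\mathcal O_Y(-1)$. Since $Y$ is ACM, it is connected and $H^2(\mathcal O_Y)=0$. It is smooth along the ample divisor $S$, so its singularities are isolated and it is normal.

We now use a theorem of Ishii [I]. A normal projective threefold with ample invertible anticanonical sheaf, whose non-rational locus is nonempty and finite, is the projective cone defined by an ample line bundle on a normal K3 surface or an abelian surface. The rulings of such a cone have anticanonical degree 1. In our situation they would be lines through the vertex, and $Y$ would be a cone over $S$. Hence $Y$ has rational singularities. ∎

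**Proposition 4.** *If $N$ is good, then through a very general point of $X_N$ there passes a nonconstant map $f:\mathbb P^1\to X_N^*$ with $\deg f^*\lambda\le1$.*

*Proof.* A very general point is the period of a K3 surface $S$ with $\operatorname{Pic}S=N$, and its stabilizer in $\Gamma_N$ is $\{\pm1\}$. Changing the marking by a sign and by reflections in roots of $N$ does not change the period. So we may assume that $H$ is nef. By (G1), (G2) and Saint-Donat's theorem [SD], $H$ is very ample.

By Riemann–Roch, each $C_i$ is the class of an effective divisor $D_i$. Then $D=\sum D_i$ is a hyperplane section of $S$.

Take $Y$ as in Lemma 3. Let $\pi:Z\to\mathbb P^1$ be the pencil of hyperplane sections of $Y$ containing $D$. Thus $Z\subset Y\times\mathbb P^1$ is a divisor of bidegree $(1,1)$, and $S$ is one of its fibres.

The irreducible components of $D$ lie on every fibre, and on $S$ their classes span $N\otimes\mathbb Q$. Hence $N$ is fixed by monodromy and remains algebraic on all smooth fibres. We obtain a period map to $X_N$, which extends to $f:\mathbb P^1\to X_N^*$.

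*The map $f$ is nonconstant.* Otherwise monodromy fixes the period of $S$, and so acts on $T_N$ by $\pm1$. It acts trivially on $A_{T_N}$, which has at most two generators and order greater than 16. This excludes $-1$, so the monodromy is trivial. By Deligne's global invariant cycle theorem, a resolution of $Z$ then carries a nonzero holomorphic 2-form. This is impossible, because $Z$ is birational to $Y$, which has rational singularities and $H^2(\mathcal O_Y)=0$.

*The degree is at most 1.* Adjunction gives $\omega_{Z/\mathbb P^1}=\pi^*\mathcal O(1)$. Choose a finite cover $\varphi:B\to\mathbb P^1$ and a semistable model $\pi':Z'\to B$ with a birational morphism $Z'\to Z\times_{\mathbb P^1}B$. The trace map gives an injection
$$\pi'_*\omega_{Z'/B}\hookrightarrow\varphi^*\mathcal O(1).$$
The left side is the canonical extension of the Hodge bundle, which is $(f\circ\varphi)^*\lambda$. Hence $\deg f^*\lambda\le1$. ∎

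## 4. A criterion for uniruledness

Let $w\in L^\vee$ be primitive with $w^2<0$. Let $N_w$ be the orthogonal complement in $\Lambda$ of $w^\perp\cap L$.

Since $\Lambda$ is unimodular, $w$ is the projection of a vector $u\in\Lambda$, and $N_w=U\oplus\langle-2k\rangle+\mathbb Zu$. We may choose $u$ orthogonal to the summand $U$. Computing the square of its projection shows the following:
$$w\in P\left(\pm\frac{r\theta}{2k},\ \frac{\Delta}{4k}\right),\quad\Delta=4kn-r^2\quad\Longrightarrow\quad N_w\cong N[k,r,n].\tag{1}$$

**Proposition 5.** *Let $0<\varepsilon<1$ be rational, and let $G$ be a nonzero section of $m(K+\varepsilon\lambda)$ on $\widetilde{\mathcal M}_{2k}$, viewed as a modular form. If $N_w$ is good, then $G$ vanishes on $w^\perp$ to order at least $(1-\varepsilon)m$.*

*Proof.* We may replace $G$ by a power, so we assume all the divisibility conditions that we need. Let $\nu$ be the order of vanishing. We may assume $\nu<m$. Put $N=N_w$ and
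$$g=\frac{G(Z)}{(Z,w)^\nu}\Big|_{(Z,w)=0}.$$
Elements of $\widetilde O^+(T_N)$ extend to elements of $\widetilde O^+(L)$ fixing $w$. So $g$ is a nonzero modular form for $\Gamma_N$ of weight $(17+\varepsilon)m+\nu<19m$. We check the conditions of Fact 1 for $g$ on the 16-dimensional variety $X_N$.

*The cusps.* Since $A_{T_N}$ has at most two generators and order greater than 16, the group $\widetilde O^+(T_N)$ has no irregular cusps [M2, Proposition 1.1]. Thus every translation in $\Gamma_N$ lies in $\widetilde O^+(T_N)$ and extends to a translation in $\widetilde O^+(L)$.

In tube coordinates, $g$ is a constant multiple of the $\nu$-th derivative of $G$ in the direction $w$, restricted to $w^\perp$. Its Fourier exponents are therefore restrictions of those of $G$. So $g$ inherits condition (2).

*Root mirrors.* A root $\alpha$ of $T_N$ is a root of $L$ that is not proportional to $w$. Since $(Z,\alpha)^m$ divides $G$, it divides $g$.

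*Other mirrors.* A reflection in $\widetilde O^+(T_N)$ is the reflection in a root [GHS, Proposition 3.1]. So any other reflection $\sigma\in\Gamma_N$ satisfies $-\sigma\in\widetilde O^+(T_N)$.

Let $T'\subset T_N$ be the fixed lattice of $\sigma$. It has signature $(2,15)$. The map $-\sigma\oplus\mathrm{id}_N$ extends to an involution of $\Lambda$ whose anti-invariant lattice is $T'$. Hence $T'$ is 2-elementary. Its complement has rank 5 and contains $U$, so $|A_{T'}|\le8$. In particular $T'$ contains $2U$ [N].

Let $\nu'$ be the order of $g$ along this mirror. The leading Taylor coefficient of $g$ there has weight less than $19m+\nu'$, and it vanishes to order at least $m$ on the root mirrors of $T'$. Lemma 2 gives
$$19m+\nu'>\frac{(2\pi)^{17/2}}{2\,\Gamma(17/2)\sqrt8\,\zeta(2)}\,m>46m.$$
Hence $\nu'>m$, and condition (1) holds.

Therefore $g$ is a nonzero section of $mK+((1+\varepsilon)m+\nu)\lambda$ on $\widetilde X_N$. Take a very general point outside its zero locus, and lift the curve of Proposition 4 through that point. The lifted curve is free [K, II.3.11], so $K$ has degree at most $-2$ on it. It follows that
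$$0\le-2m+(1+\varepsilon)m+\nu.\qquad∎$$

**Proposition 6.** *Let $[k,r_i,n_i]$ be finitely many distinct positive definite forms with $0<r_i<k$, such that each $N[k,r_i,n_i]$ is good. Put*
$$\Delta_i=4kn_i-r_i^2,\qquad\Sigma=2\sum_i\left(\frac{\Delta_i}{4k}\right)^{17/2}.$$
*If $1+\Sigma>0.151\sqrt k$, then $\mathcal M_{2k}$ is uniruled.*

*Proof.* Suppose that it is not uniruled. Then $K$ is pseudo-effective on $\widetilde{\mathcal M}_{2k}$ by [BDPP]. Since $\lambda$ is big, for each small rational $\varepsilon>0$ some multiple $m(K+\varepsilon\lambda)$ has a nonzero section $G$.

The form $G$ has weight $(17+\varepsilon)m$ and vanishes to order at least $m$ on the root mirrors. By (1) and Proposition 5, it vanishes to order at least $(1-\varepsilon)m$ on the hyperplanes belonging to the pairs $(\pm r_i\theta/2k,\ \Delta_i/4k)$. These pairs are distinct from each other and from $(0,1)$.

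The lattice $U\oplus2E_8(-1)$ is isomorphic to $U^{\oplus9}$ over every $\mathbb Z_p$. Lemma 2 with $s=9$ gives
$$17+\varepsilon\ge\frac c{\sqrt k}\bigl(1+(1-\varepsilon)\Sigma\bigr),\qquad c=\frac{(2\pi)^{19/2}}{2\sqrt2\,\Gamma(19/2)\,\zeta(9)}>113.$$
Letting $\varepsilon\to0$ gives $1+\Sigma\le\frac{17}{113}\sqrt k<0.151\sqrt k$, a contradiction. ∎

## 5. Good lattices

For $\Delta\equiv0,3\pmod4$, let $N_\Delta$ be the lattice attached to the principal form of discriminant $-\Delta$. Thus $N[k,r,1]\cong N_{4k-r^2}$.

More generally, suppose that a form $[a,b,c]$ of discriminant $-\Delta$ represents a square prime to $\Delta$. Then it is equivalent to the principal form over every $\mathbb Z_p$. By [N, Corollary 1.13.3],
$$N[a,b,c]\cong N_\Delta.\tag{2}$$

Each row of Table 1 defines a lattice $N_0$ with basis $E,C,C'$, where $E^2=0$ and $C^2=-2$. It is hyperbolic of determinant $2k_0$. Since $\gcd(EC,EC')=1$, we have $N_0\cong U\oplus\langle-2k_0\rangle$ with $E\in U$.

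Put $H=E+C+C'$. In every row $H^2=22$, and $E$, $C$, $C'$ have positive intersection with $H$. The formula
$$\delta(y)=(yH)^2-22y^2$$
defines a positive definite binary form on $N_0/\mathbb ZH$. The table gives its reduced form and all its nonzero values up to 169.

**Table 1.**

| $k_0$ | $(EC,EC',CC',C'^2)$ | $\delta$ | values $\le169$ | $\Delta$ used below |
|---|---|---|---|---|
| 121 | $(5,4,4,-2)$ | $[80,68,81]$ | 80, 81, 93 | 483, 480, 475, 468, 459, 448, 435, 420, 363, 340, 315 |
| 109 | $(5,3,5,-2)$ | $[64,36,80]$ | 64, 80, 108 | 432, 427, 411, 400, 355, 292 |
| 99 | $(2,9,1,0)$ | $[45,24,100]$ | 45, 100, 121, 169 | 395, 392, 380, 332 |
| 97 | $(4,3,6,-2)$ | $[49,34,93]$ | 49, 93, 108 | 387, 384, 379, 324, 244 |
| 88 | $(3,8,1,0)$ | $[48,8,81]$ | 48, 81, 121, 137 | 348, 343, 336, 316, 303, 208, 183 |
| 75 | $(2,5,5,0)$ | $[49,18,69]$ | 49, 69, 100, 136 | 284, 219, 179 |
| 66 | $(1,6,5,0)$ | $[49,12,60]$ | 49, 60, 97, 121 | 248 |

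**Lemma 7.** *Fix a row of Table 1. Let $1\le s\le13$, and suppose that $\delta$ does not represent $s^2$. Then $N_{4k_0-s^2}$ is good. In particular, $N_\Delta$ is good for every $\Delta$ in the last column.*

*Proof.* Write $N=N[k_0,s,1]=N_0+\mathbb Z\alpha$, where $\alpha$ is a root orthogonal to $U$. Condition (G1) is clear.

The component of $\alpha$ orthogonal to $N_0$ has square $-(2-s^2/2k_0)<-1/2$. Extend $\delta$ to $N\otimes\mathbb Q$ by the same formula. For $y\in j\alpha+N_0$, with projection $f\in N_0^\vee$, we get
$$\delta(y)=\delta(f)+22j^2\left(2-\frac{s^2}{2k_0}\right).$$
By the Hodge index theorem, this exceeds $11j^2$ when $j\ne0$.

A vector violating (G2) has $\delta(y)\in\{1,4,44\}$. The nonzero values of $\delta$ on $N_0$ exceed 44. So the only possibility is a root $y$ orthogonal to $H$ with $j=\pm1$.

In that case $fH=0$ and $f^2=-s^2/2k_0$. Write $f=ef_0$ with $f_0$ primitive in $N_0^\vee$. The lattice $f_0^\perp\cap N_0$ has a basis $H,z$. The absolute value of its determinant is
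$$\delta(z)=2k_0|f_0^2|=s^2/e^2.$$
Hence $\delta(ez)=s^2$, contrary to the hypothesis. This proves (G2).

All the vectors $\alpha+tE$ with $t\in\mathbb Z$ are roots, so none is orthogonal to $H$. We can therefore choose $t$ such that $C_1=\alpha+tE$ satisfies $0<C_1H<EH$. Then $E-C_1$ is also a root, and
$$H=C_1+(E-C_1)+C+C'$$
verifies (G3). ∎

**Lemma 8.** *The lattice $N[11,0,11]\cong N[110,66,11]$ is good.*

*Proof.* Use coordinates $(p,q;a,b)$ with square $2pq-22(a^2+b^2)$. The vectors
$$C_1=(2,5;1,0),\quad C_2=(3,7;1,1),\quad C_3=(6,9;2,1),\quad C_4=(1,-1;0,0)$$
are linearly independent roots. Their sum is $H=2h$, where $h=(6,10;2,1)$ and $h^2=10$. Their intersections with $h$ are $6,6,4,4$. This gives (G1) and (G3).

The vectors $h,C_1,C_2,C_4$ form a basis. For $y\equiv\sum y_iC_i\pmod{\mathbb Zh}$ we have
$$(yh)^2-10y^2=\sum_{i<j}w_{ij}(y_i-y_j)^2,\qquad w_{12}=34,\quad w_{34}=14,\quad w_{13}=w_{24}=16,\quad w_{14}=w_{23}=6.$$
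The total weight across any partition of $\{1,2,3,4\}$ into two nonempty sets is at least 36. So this expression is at least 36 for $y\notin\mathbb Zh$. A vector violating (G2) would give the value 1 or 20. ∎

## 6. Proof of Theorem A

For $k=11,35,42$, apply Proposition 6 with $\Sigma=0$. By [FHM], it remains to treat 73 values of $k$.

For 62 of them we use a single form $[k,r,1]$ with $1\le r\le7$. Table 2 lists these values together with $\Delta=4k-r^2$. Each $N_\Delta$ is good by Lemma 7.

**Table 2.**

| $\Delta$ | $k$ | $\Delta$ | $k$ | $\Delta$ | $k$ |
|---|---|---|---|---|---|
| 179 | 51, 57 | 316 | 83 | 392 | 102 |
| 183 | 48, 58 | 324 | 85, 90 | 420 | 106, 109, 114 |
| 208 | 56 | 332 | 84, 87, 92 | 432 | 112, 117 |
| 219 | 55, 67 | 340 | 89 | 435 | 111, 115 |
| 244 | 65, 70 | 343 | 86, 88, 98 | 448 | 113, 116 |
| 248 | 63, 66, 71 | 363 | 91, 93, 103 | 468 | 118, 126 |
| 284 | 72, 75, 80 | 379 | 95, 101, 107 | 475 | 119, 121, 125, 131 |
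| 292 | 74, 77, 82 | 380 | 96, 99, 104 | 480 | 124, 129 |
| 303 | 76, 78 | 384 | 100, 105 | 483 | 123, 127, 133 |

In these cases $1+\Sigma\ge\psi(k):=1+2(1-49/4k)^{17/2}$. Both $\psi(k)$ and $0.151\sqrt k$ increase with $k$, so the following comparison shows that Proposition 6 applies.

| range of $k$ | 48–59 | 60–72 | 73–88 | 89–107 | 108–129 | 130–133 |
|---|---|---|---|---|---|---|
| $\psi(k)>$ | 1.163 | 1.287 | 1.419 | 1.567 | 1.718 | 1.862 |
| $0.151\sqrt k<$ | 1.160 | 1.282 | 1.417 | 1.562 | 1.716 | 1.742 |

For the other eleven values we use the forms $[k,r,n]$ in Table 3, recorded as $(r,n;\Delta)$.

**Table 3.**

| $k$ | forms | $\Sigma\ge$ | $0.151\sqrt k-1<$ |
|---|---|---|---|
| 108 | (72,13;432) | 2 | 0.57 |
| 110 | (66,11;484) | 2 | 0.59 |
| 120 | (10,1;380), (70,11;380), (12,1;336), (108,25;336) | 0.74 | 0.66 |
| 128 | (8,1;448), (13,1;343), (14,1;316) | 0.74 | 0.71 |
| 135 | (9,1;459), (99,19;459) | 1.00 | 0.76 |
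| 136 | (8,1;480), (12,1;400) | 0.83 | 0.77 |
| 137 | (10,1;448), (11,1;427), (108,22;392), (13,1;379) | 0.80 | 0.77 |
| 139 | (9,1;475), (11,1;435), (13,1;387) | 0.86 | 0.79 |
| 141 | (9,1;483), (12,1;420), (13,1;395), (107,21;395) | 0.89 | 0.80 |
| 145 | (10,1;480), (11,1;459), (69,9;459) | 0.94 | 0.82 |
| 151 | (11,1;483), (121,25;459), (13,1;435), (93,15;411), (71,9;395), (15,1;379), (131,29;355), (16,1;348), (67,8;343), (140,33;332), (17,1;315) | 0.860 | 0.856 |

The lattice for $k=110$ is good by Lemma 8. Every other form in the table represents a square prime to its discriminant. Either $n$ is such a square, or one of the following evaluations applies:
$$\begin{aligned}
&[108,72,13](1,-1)=49,&&[120,70,11](1,-3)=9,\\
&[135,99,19](2,-5)=25,&&[137,108,22](1,-2)=9,\\
&[141,107,21](1,-3)=9,&&[145,69,9](1,-5)=25,\\
&[151,93,15](1,-2)=25,&&[151,131,29](1,-1)=49,\\
&[151,67,8](1,-5)=16,&&[151,140,33](4,-9)=49.
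\end{aligned}$$
These lattices are therefore good by (2) and Lemma 7. Proposition 6 completes the proof. ∎

## 7. Proof of Theorem B

### Canonical forms

The simple roots of $U\oplus E_8(-1)$ form the diagram $E_{10}$. This is a chain numbered $1,\dots,9$, with node 10 joined to node 7. The dual basis $\omega_1,\dots,\omega_{10}$ satisfies, for $1\le i\le j\le7$,
$$\omega_i\omega_j=i(j-1),\quad\omega_i\omega_8=4i,\quad\omega_i\omega_9=2i,\quad\omega_i\omega_{10}=3i,$$
$$\omega_8^2=18,\quad\omega_9^2=4,\quad\omega_{10}^2=10,\quad\omega_8\omega_9=9,\quad\omega_8\omega_{10}=14,\quad\omega_9\omega_{10}=7.$$

A string of ten digits $d_1\dots d_{10}$ denotes the dominant vector $l=\sum d_i\omega_i$. The roots orthogonal to $l$ form the root system of the nodes with $d_i=0$.

Suppose that $l$ is primitive, that $l^2=2k$, and that exactly ten roots are orthogonal to $l$. Sending $\theta$ to $l$ embeds $L$ in
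$$\mathrm{II}_{2,26}=\bigl(U\oplus2E_8(-1)\bigr)\oplus\bigl(U\oplus E_8(-1)\bigr).$$
Let $F_l$ be the quasi-pullback of the Borcherds form $\Phi_{12}$. By [GHS] and [FM, §2], it is a nonzero cusp form of weight 17 and character $\det$, and so defines a canonical form on $\widetilde{\mathcal M}_{2k}$. Its zero set is the union of the hyperplanes $w^\perp$, where $w\in L^\vee$ runs over the projections of roots of $\mathrm{II}_{2,26}$ with $w^2<0$.

For $s\ge0$ let
$$\phi_s(l)=\min\{vl:\ v\in U\oplus E_8(-1),\ v^2=2s,\ vl>0\}.$$
The minimum is attained at a dominant vector. The nonzero dominant vectors of small square are as follows.

* Square 0: the multiples of $\omega_1$.
* Square 2: $\omega_2$.
* Square 4: $\omega_9$ and $\omega_1+\omega_2$.
* Square 6: $\omega_3$ and $2\omega_1+\omega_2$.

For every vector $l$ used below, this gives
$$(\phi_0,\phi_1,\phi_2,\phi_3)=(l\omega_1,\ l\omega_2,\ l\omega_9,\ l\omega_3),\qquad\phi_0\ge14.$$

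### An independence criterion

Given positive integers $r_1,\dots,r_d$, put $s_a=\lfloor r_a^2/4k\rfloor$. Define an even symmetric matrix $M$ by taking $M_{aa}=2s_a+2$ and, for $a\ne b$, taking $M_{ab}$ to be the integer nearest to $r_ar_b/2k$. For $n\in\mathbb Z^d$ put
$$Q(n)=n^{t}Mn-\frac{(r\cdot n)^2}{2k}.$$
Let $e_1,\dots,e_d$ be the standard basis of $\mathbb Z^d$.

**Lemma 9.** *Let $d\le4$. Let $l_1,\dots,l_{d+1}$ be primitive dominant vectors of square $2k$, each orthogonal to exactly ten roots and each with $\phi_0\ge14$. Assume the following.*

1. *For each $a\le d$ we have $\phi_{s_a}(l_a)=r_a$, and $\phi_{s_a}(l_b)>r_a$ for all $b>a$.*
2. *The form $Q$ is positive definite. Every nonzero $n$ with $Q(n)\le2$ either is some $\pm e_a$, or satisfies $n^tMn=2$ and $0<|r\cdot n|<14$.*

*Then $\kappa(\mathcal M_{2k})\ge d$.*

*Proof.* The matrix $M$ is positive definite. By [N], there are vectors $u_1,\dots,u_d$ with Gram matrix $-M$ spanning a primitive sublattice of $2E_8(-1)$. Put
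$$w_a=u_a+\frac{r_a}{2k}\theta\in L^\vee.$$
The square of $\sum n_aw_a$ is $-Q(n)$. Hence $D_j=w_1^\perp\cap\dots\cap w_j^\perp$ is a nonempty connected subdomain of codimension $j$. Let $D_0$ be the whole period domain.

The form $F_l$ vanishes identically on $D_j$ exactly when some root $(u,v)\in\mathrm{II}_{2,26}$ has a nonzero projection to $L^\vee$ of the form $\sum_{a\le j}n_aw_a$. In that case $u=\sum n_au_a$, so the $n_a$ are integers. Moreover,
$$Q(n)\le2,\qquad v^2=n^tMn-2,\qquad vl=r\cdot n.$$
Since $\phi_0(l)\ge14$, assumption (2) forces $n=\pm e_a$. So $F_l$ vanishes on $D_j$ if and only if, for some $a\le j$, there is a vector $v$ with $v^2=2s_a$ and $vl=r_a$.

By assumption (1), $F_{l_j}$ vanishes on $D_j$, while $F_{l_b}$ does not vanish identically on $D_j$ for $b>j$.

We show by descending induction on $j$ that $F_{l_{j+1}},\dots,F_{l_{d+1}}$ satisfy no nonzero homogeneous polynomial relation on $D_j$. This is clear for $j=d$. Suppose that $F_{l_j},\dots,F_{l_{d+1}}$ satisfy such a relation on $D_{j-1}$. As $F_{l_j}$ is not identically zero there, we may divide the relation by the largest possible power of its first variable. Restricting to $D_j$ then contradicts the induction hypothesis.

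The case $j=0$ shows that the canonical map has image of dimension at least $d$. ∎

### The data

**Table 4.**

| $k$ | $l_1,\dots,l_{d+1}$ | $r_1,\dots,r_d$ |
|---|---|---|
| 164 | 2110100101, 1101001011 | 14 |
| 168 | 3010101010, 1110010101 | 14 |
| 173 | 1111010100, 2010100111 | 31 |
| 174 | 3101010011, 0110100111 | 14 |
| 176 | 1201010011, 1010010111 | 15 |
| 179 | 2101001011, 1010101100 | 15 |
| 184 | 1101001110, 1011100101 | 41 |
| 193 | 1111001100, 0110010111 | 16 |
| 199 | 1201100101, 0111010110 | 16 |
| 178 | 3110100101, 0111010011, 1010101020 | 14, 32 |
| 191 | 2201010011, 1110101001, 0101011010 | 15, 16 |
| 201 | 2101010021, 1010110110, 0111100101 | 16, 43 |
| 207 | 4011010011, 2110101001, 0210100111 | 15, 16 |
| 180 | 3111001010, 1210100101, 2101010110, 1010110011 | 14, 31, 15 |
| 182 | 4010101010, 1211001010, 2101100101, 1011010110 | 14, 31, 15 |
| 192 | 3011010011, 1110110100, 2010010111, 0101100111 | 15, 51, 16 |
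| 195 | 2210100101, 3101010110, 2010101100, 0110101020 | 32, 15, 16 |
| 196 | 5010101010, 1111101000, 2010110011, 0110101100 | 14, 51, 16 |
| 197 | 2211001010, 3101100101, 2011001011, 0110110011 | 32, 15, 16 |
| 203 | 3111010100, 2020101010, 1011010021, 0201010101 | 15, 16, 43 |
| 205 | 1211010100, 1101001021, 0201101010, 1100110101 | 16, 43, 53 |
| 211 | 3010101100, 0211010011, 2001010111, 1101110100 | 16, 34, 44 |
| 198 | 3110010101, 1120100101, 2011010110, 1010100121, 0111001011 | 15, 51, 16, 42 |
| 219 | 3020101010, 0310101010, 1120010101, 1201010021, 0110110110 | 16, 34, 54, 17 |

Each vector has a digit 1, so it is primitive. Its zero digits form a diagram $5A_1$ or $A_2+2A_1$, so it is orthogonal to exactly ten roots. The equality $l^2=2k$ and assumption (1) follow by substituting in the products $\omega_i\omega_j$.

We now check assumption (2). In every row, each diagonal entry of the matrix of $Q$ exceeds 1. It also exceeds the sum of the absolute values of the other entries in its row by more than $0.4$. Thus $Q$ is positive definite, and $Q(n)\le2$ forces $n\in\{0,\pm1\}^d$.

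Among these vectors, the nonzero solutions of $Q(n)\le2$ other than the $\pm e_a$ are, up to sign:

* $e_a-e_b$, when $r_a,r_b\le17$;
* $e_3-e_2$, for $k=205$ and $k=211$;
* $e_1+e_2-e_3$, for $k=211$.

All of them satisfy $n^tMn=2$ and $1\le|r\cdot n|\le10$. Lemma 9 now proves Theorem B. ∎
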